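# Hawking radiation images a rotating black hole outside its shadow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the short-wavelength image that a Kerr black hole forms with its own scalar Hawking quanta, for every spin $0<a<M$ and every off-axis observer. At oblique inclination the correlation function factorizes into a single complex plane wave, even across apertures that resolve the black hole arbitrarily well. The image is one bright point, and this point lies strictly outside the geometric shadow. Its position is fixed by one explicit equation for a spherical photon orbit. For a nearly face-on observer it lies $\cosh(\pi a/\sqrt{M^2-a^2})$ shadow radii from the center. We also obtain the exponential decay rate of the flux in each direction, and show that ray tracing underestimates the flux by an exponentially large factor. For an equatorial observer the point sits on the prograde edge of the shadow.

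## I. Introduction

Interferometers form images by Fourier transforming the spatial correlation of a field. For an incoherent source, the van Cittert–Zernike theorem identifies the result with the source intensity [1]. Applied to Hawking radiation [2], this method offers an operational approach to the question of where the radiation comes from [3].

Nambu and Noda [4] computed such images numerically for an equatorial observer, using a small cosmological constant to approximate the Kerr geometry. At short wavelength the outgoing modes produced a star bounded by the photon sphere. That image is dominated by vacuum fluctuations, which do not excite a detector in its ground state. After subtracting the vacuum, they found a bright patch on the prograde side at $M\omega=5$ (their Fig. 18). They left open whether the source of the radiation is spatially incoherent.

Other work addresses parts of this problem. Numerical mode sums show that a rotating hole emits its energetic quanta preferentially toward the equator [5,6]. The eikonal description of Kerr modes and greybody factors in terms of spherical photon orbits is well developed [7,8]. Wave optical images of classical sources near Kerr black holes have also been computed [9]. To our knowledge, neither the high-frequency limit of the image made by real Hawking quanta nor the decay rate of their flux at oblique angles has been derived.

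We derive both, directly in the Kerr spacetime. One might expect to find the shadow [10] weighted by the Planck factor. We prove that this expectation fails at every oblique inclination. The received quanta belong to modes whose rays never reach the observer, and they arrive through the evanescent tails of the angular functions. They are coherent across the aperture, and their image lies outside the shadow. A related displacement, caused by a large local phase gradient in a weak part of a field, is known in optics [11,12]. There it is typically of the order of a wavelength. Here it stays finite as the wavelength goes to zero.

Sections II and III define the image and the correlation function. Section IV bounds the contribution of each mode. Section V finds the dominant modes and derives the images, and Sec. VI summarizes. Two appendices supply technical steps. We set $G=c=\hbar=1$, and also $M=1$ inside logarithms and error estimates.

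## II. Interferometric imaging

Place a distant observer at $\theta=\theta_o$, $\phi=0$, with $0<\theta_o\le\pi/2$. We label nearby directions by
$$\mathbf x=(x,y)=(\phi\sin\theta_o,\ \theta_o-\theta).$$
In flat space, a point source at transverse position $\mathbf X=(X,Y)$ produces the wave $e^{-i\omega\mathbf X\cdot\mathbf x}$. An incoherent source of intensity $j$ therefore has the correlation function
$$G(\mathbf x_1,\mathbf x_2)=\int d^2X\,j(\mathbf X)\,e^{-i\omega\mathbf X\cdot(\mathbf x_1-\mathbf x_2)} .\tag{1}$$
For an arbitrary $G$ we define the image by
$$\mathcal B(\mathbf X)=\int d^2x_1d^2x_2\,p(\mathbf x_1)p(\mathbf x_2)\,G(\mathbf x_1,\mathbf x_2)\,e^{i\omega\mathbf X\cdot(\mathbf x_1-\mathbf x_2)},\tag{2}$$
where $p\ge0$ is a window supported in $|\mathbf x|\le\varepsilon$. As $\omega\to\infty$ we assume
$$\varepsilon=o\big((\omega\ln\omega)^{-1/2}\big).\tag{3}$$
This allows $\omega\varepsilon\to\infty$, so the resolution can be arbitrarily fine compared with $M$.

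## III. Hawking radiation in the Kerr spacetime

### A. Basic formulas

Let $0<a<M$, $d=\sqrt{M^2-a^2}$, $r_\pm=M\pm d$ and $\Delta=(r-r_+)(r-r_-)$. The inverse temperature and the angular velocity of the horizon are
$$\beta=\frac{4\pi Mr_+}{d},\qquad \Omega=\frac{a}{2Mr_+},\qquad \beta\Omega=\frac{2\pi a}{d}.$$

A massless scalar field has modes $e^{-i\omega t+im\phi}\psi(r)S(\theta)$. We write $\xi=m/\omega$ and $\sigma=\sin\theta$. In the coordinates $dz=dr/\Delta$ and $v=\ln\tan(\theta/2)$, the exact mode equations are
$$\psi_{zz}=-\omega^2R\,\psi,\qquad R=P^2-k^2\Delta,\qquad P=r^2+a^2-a\xi,\tag{4}$$
$$S_{vv}=\omega^2U\,S,\qquad U=(\xi-a\sigma^2)^2-k^2\sigma^2 .\tag{5}$$
We take $S$ real, with $\int S^2\sigma\,d\theta=1$.

The separation constant $\omega^2k^2$, with $k\ge0$, is the eigenvalue of $-\nabla^2-2a\omega m+a^2\omega^2\sigma^2$ on the unit sphere for the function $Se^{im\phi}$. The potential term of this operator is $(m/\sigma-a\omega\sigma)^2$. This fact and the min-max principle give
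$$k\ge|\xi|-a,\qquad 0\le\omega^2k^2-\ell(\ell+1)+2a\omega m\le a^2\omega^2 .\tag{6}$$
In particular $\ell\le\omega(k+2a)$, so the number of modes below a given $k$ is polynomially bounded. Let $D$ denote the domain $k\ge\max(0,|\xi|-a)$.

The values $P_\pm=P(r_\pm)$ satisfy
$$P_+-P_-=4Md,\qquad \beta(1-\Omega\xi)=2\pi P_+/d .\tag{7}$$

### B. Correlation function

In the Unruh state, the normal ordered correlation function of the outgoing field at infinity is, up to a positive normalization [2,13],
$$G(\mathbf x_1,\mathbf x_2)=\sum_{\ell m}N_{\ell m}S_{\ell m}(\theta_1)S_{\ell m}(\theta_2)e^{im(\phi_1-\phi_2)},\qquad N_{\ell m}=\frac{\Gamma_{\ell m}}{e^{\beta(\omega-m\Omega)}-1}.\tag{8}$$
Here $\Gamma_{\ell m}$ is the greybody factor, and every $N_{\ell m}$ is positive. The quantity $G(0,0)/4\pi^2$ is the number flux per unit time, frequency and solid angle.

Equation (8) is the Kerr counterpart of the vacuum-subtracted function of Ref. [4]. That reference omits the superradiant modes. We use only upper bounds on those modes, so our results hold with either convention.

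### C. The shadow and the ray tracing prediction

We say that a mode has a *barrier* if $R<0$ somewhere in $r>r_+$. The four roots of $R$ sum to zero and $R(r_+)\ge0$, so the barrier is a single interval $(r_3,r_4)$. There is no barrier precisely when $\xi<1/\Omega$ and
$$k\le k_c(\xi):=\min_{r>r_+}P/\sqrt\Delta .$$

The *critical curve* $k=k_c(\xi)$ describes spherical photon orbits. In terms of the orbit radius $r$,
$$k=\frac{2r\sqrt\Delta}{r-M},\qquad a\xi=r^2+a^2-\frac{2r\Delta}{r-M}.\tag{9}$$
Along this curve,
$$a\frac{d\xi}{dr}=-2(r-M)-\frac{2Md^2}{(r-M)^2}<0,\qquad \frac{dk_c}{d\xi}=-\frac a{\sqrt\Delta}<0 .\tag{10}$$

For $\xi>0$, the polar cap $\theta<\theta_t$ is classically forbidden. Its boundary $s=\sin\theta_t\in(0,1]$ is fixed by
$$\xi=ks+as^2 .\tag{11}$$
Along the critical curve, $s$ increases with $\xi$. It reaches $1$ at the prograde circular orbit $\xi=\xi_c<1/\Omega$, and all modes without a barrier have $\xi\le\xi_c$. Let $\xi_e$ be the point of the critical curve at which $\theta_t=\theta_o$.

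A ray is seen at $X=-\xi/\sin\theta_o$ [10]. A ray with $\xi>0$ can travel from the horizon to the observer only if $k\le k_c(\xi)$ and $\theta_t\le\theta_o$, which forces $\xi\le\xi_e$. The shadow therefore lies in the half-plane
$$X\ge X_e:=-\xi_e/\sin\theta_o .$$
Ray tracing with the Planck factor predicts a spot at the edge point $(X_e,0)$. It predicts a flux of exponential order $e^{-\omega I_{\rm ray}}$, where
$$I_{\rm ray}=\beta(1-\Omega\xi_e).\tag{12}$$

## IV. Evaluation of the mode weights

Put $\varpi=\omega(1+k)$. We write $f\lesssim g$ if $f\le C\varpi^Cg$ for large $\omega$, with $C$ independent of the mode. Constants $c,C>0$ may depend on $M$, $a$ and $\theta_o$.

Define the radial and angular tunneling actions
$$J_r=\int_{r_3}^{r_4}\frac{\sqrt{-R}}{\Delta}\,dr,\qquad J_\theta(\theta)=\int_\theta^{\theta_t}q\,d\theta',\qquad q=\sqrt{(\xi/\sigma-a\sigma)^2-k^2}.$$
We set $J_r=0$ when there is no barrier. We set $J_\theta=q=0$ when $\xi\le0$ or $\theta\ge\theta_t$. The exponents
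$$F=\beta\max(1-\Omega\xi,0)+2J_r,\qquad E=F+2J_\theta(\theta_o)\tag{13}$$
are continuous on $D$. For large $k$ we have $-R\ge k^2$ on $5\le r\le6$, so
$$F\ge 2J_r\ge ck\qquad(k\text{ large}).\tag{14}$$

We need estimates that remain uniform at the top of the barrier and at the superradiant threshold. They follow from the transfer bounds (A1) and (A2) of Appendix A, where the size of a solution is $\|\psi\|=|\psi|+|\psi'|$.

### A. Radial functions

**Lemma 1.** *Every mode satisfies $N\lesssim e^{-\omega F}$. Modes with $\xi>0$ and no barrier also satisfy $N\gtrsim e^{-\omega F}$.*

*Proof.* Let $\psi$ behave as $e^{-i\omega P_+z}$, up to a constant phase, at the horizon. Write $\psi=A_1\bar\psi_\infty+A_2\psi_\infty$, where $\psi_\infty$ is outgoing and $r|\psi_\infty|\to1$. Conservation of the Wronskian gives
$$|A_1|^2-|A_2|^2=P_+,\qquad N=\frac{P_+}{|A_1|^2\,(e^{2\pi\omega P_+/d}-1)} .\tag{15}$$

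Let $z_a$ correspond to $r-r_+=\varpi^{-3}$. Let $z_b$ correspond to $r=C(1+k)$, with $C$ large enough that $R\ge r^4/2$ beyond it. Then $z_b-z_a=O(\ln\varpi)$, and Appendix A applies between these points.

For $z\ge z_b$, the Liouville–Green error integral $\int|R^{-1/4}(R^{-1/4})_{zz}|\,dz$ is uniformly bounded. The standard error bound [14] gives $\|\psi_\infty\|(z_b)\lesssim1$. Since $\psi_\infty$ and $\bar\psi_\infty$ have a Wronskian of modulus $2\omega$, the quantities $\|\psi\|(z_b)$ and $|A_1|+|A_2|$ agree up to polynomial factors.

For $z\le z_a$ we have $\omega^2|P_+^2-R|\le C\varpi^{-1}e^{2d(z-z_a)}$. The Volterra equation for $\psi$ then gives
$$\psi=e^{-i\omega P_+(z-z_a)}+O(\varpi^{-1}),$$
$$\psi_z(z_a)=-i\omega P_++\int_{-\infty}^{z_a}\cos[\omega P_+(z_a-z)]\,\omega^2(P_+^2-R)\,\psi\,dz.\tag{16}$$
This region contributes only $o(1)$ to $\omega J_r$.

If there is no barrier, then $P_+\ge c$. The upper bound follows from $\Gamma\le1$. The lower bound follows from (15), because (A1) gives $|A_1|\lesssim1$.

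If there is a barrier, we claim that $\|\psi\|(z_b)\gtrsim e^{\omega J_r}$. There are two cases.

- Suppose $|P_+|\ge\varpi^{-2}$. Take the real solution with data $(1,0)$ at the left end of the barrier, or at $z_a$ if that lies further right. By (A1) and (A2), its size is $\lesssim1$ at $z_a$ and $\gtrsim e^{\omega J_r}$ at $z_b$. The Wronskian of ${\rm Re}\,\psi$ and ${\rm Im}\,\psi$ has modulus $\omega|P_+|$, so this solution is a combination of them with coefficients $\lesssim1$. The claim follows.
- Suppose $|P_+|<\varpi^{-2}$. Then $k\ge c$, and $P_+^2-R=2dk^2(r-r_+)[1+o(1)]$ for $z\le z_a$. The point $z_a$ lies inside the barrier. The real part of the integrand in (16) is a positive weight times $\cos^2[\omega P_+(z_a-z)]+O(\varpi^{-1})$, so ${\rm Re}\,\psi_z(z_a)>0$. The claim follows by applying (A2), and then (A1), to ${\rm Re}\,\psi$.

Now $2|A_1|^2=|A_1|^2+|A_2|^2+P_+$. When $P_+\le0$, continuity and (14) give $J_r\ge c(1+k)$, so the last term is negligible. In all cases, therefore, $|A_1|\gtrsim e^{\omega J_r}$. We finish by inserting $x/(e^x-1)\le(1+|x|)e^{-\max(x,0)}$ in (15). ∎

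### B. Angular functions

**Lemma 2.** *For $\theta$ near $\theta_o$, every mode satisfies $S(\theta)^2\lesssim e^{-2\omega J_\theta(\theta)}$. Uniformly on compact sets where $\xi>0$, $k>a$ and $0<\theta<\theta_t$,*
$$\partial_\theta\ln|S|=\omega q+O(1),\qquad S(\theta)^2\gtrsim e^{-2\omega J_\theta(\theta)} .\tag{17}$$

*Proof.* The eigenvalue equation and the Sobolev bound $\|Z\|_\infty\le C\|(1-\nabla^2)Z\|_2$ give $|S|\lesssim1$. Equation (5) then gives $|S_v|\lesssim1$ on bounded $v$ intervals.

For $\xi>0$, regularity means $S\propto e^{mv}$ near the pole. We may therefore take $S,S_v>0$ throughout the forbidden cap. Applying (A2) between $\theta$ and $\theta_t$ proves the upper bound.

In the cap, $\eta=S_v/S-\omega\sqrt U$ vanishes at $v=-\infty$ and obeys
$$\eta_v=-(S_v/S+\omega\sqrt U)\,\eta-\omega(\sqrt U)_v .$$
Hence $|\eta|\le\sup|(\sqrt U)_v|/\inf\sqrt U$, with the extrema taken over $(-\infty,v]$. Since $\sqrt U=\sigma q$, this is the first statement of (17).

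For $k>a$ we have $U\le0$ between $\theta_t$ and the equator. Monotonicity in the cap, (A1) and parity then give $\sup|S|\lesssim e^{\omega J_\theta(\theta)}|S(\theta)|$. The normalization of $S$ yields the lower bound. ∎

## V. Imaging with Hawking quanta

### A. A simple model

The mechanism can be seen in a single multiplet of spherical harmonics with Boltzmann weight $e^{\mu m}$, where $\mu=\beta\Omega$. The addition theorem at imaginary azimuth gives
$$\sum_me^{\mu m}|Y_{\ell m}(\theta_o,0)|^2=\frac{2\ell+1}{4\pi}P_\ell(\cosh\zeta),\qquad \sinh\frac\zeta2=\sin\theta_o\sinh\frac\mu2 .$$
The sum grows as $e^{\ell\zeta}$. Rays that reach $\theta_o$ have $m\le\ell\sin\theta_o$ and give only $e^{\ell\mu\sin\theta_o}$. Convexity of $\sinh$ implies $\zeta>\mu\sin\theta_o$ for $0<\theta_o<\pi/2$.

The reason is that just beyond the classical limit, the Boltzmann exponent gains linearly in $m$, while the tunneling cost grows only as the power $3/2$. For the black hole we must also control the greybody factors and the spheroidal deformation, at arbitrary spin.

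### B. Dominant modes

For $\theta_o<\pi/2$, and for points of the critical curve (9) with $\xi_e<\xi<\xi_c$, define
$$\Phi(\xi)=\int_0^{\chi_o}\frac{1+a\nu\gamma\,\dfrac{r+M}{r-M}}{\sqrt{1-a^2\nu^2\gamma}}\,d\chi,\tag{18}$$
where
$$\cosh\chi_o=\frac{\tan\theta_t}{\tan\theta_o},\qquad \nu=\frac{s}{k+as},\qquad \gamma=\frac1{1+(1-s^2)\sinh^2\chi}.$$
This is the azimuth that the spherical orbit sweeps out in imaginary Mino time between its turning latitude and the observer.

**Proposition.** *For $\theta_o<\pi/2$, the equation*
$$\Phi(\xi_*)=\frac{\pi a}{\sqrt{M^2-a^2}}\tag{19}$$
*has exactly one solution $\xi_*\in(\xi_e,\xi_c)$. For $\theta_o=\pi/2$, set $\xi_*=\xi_c$. Let $k_*=k_c(\xi_*)$, and let $\delta$ denote the distance from $(\xi_*,k_*)$. Then this point is the unique minimizer of $E$ on $D$, and the minimum is*
$$I=\beta(1-\Omega\xi_*)+2J_\theta(\theta_o;\xi_*,k_*).\tag{20}$$
*On compact subsets of $D$:*

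- *if $\theta_o<\pi/2$, then $E-I\ge c\delta^2$, and $I<I_{\rm ray}$;*
- *if $\theta_o=\pi/2$, then $E-I\ge c\delta$.*

*Proof.* A minimum exists by (14). It is not at $\xi\le0$, where $E\ge\beta>I_{\rm ray}=E(\xi_e,k_c(\xi_e))$.

For $\xi>0$, introduce the Mino times
$$\tau_r=\int_{r_3}^{r_4}\frac{dr}{\sqrt{-R}},\qquad \tau_\theta=\int_{\theta_o}^{\theta_t}\frac{d\theta}{q},$$
each equal to zero when its interval is absent. Then
$$\partial_kE=2k(\tau_r-\tau_\theta).\tag{21}$$
We treat $\theta_o<\pi/2$ in the first four steps.

*Step 1: the critical curve.* Let $e(\xi)=E(\xi,k_c(\xi))$. For $\xi\le\xi_e$ it is strictly decreasing. For $\xi>\xi_e$, Eqs. (9) and (10) give
$$e'(\xi)=-\frac{2\pi a}{d}+2\int_{\theta_o}^{\theta_t}\Big(\frac{\xi}{\sigma^2}+a\,\frac{r+M}{r-M}\Big)\frac{d\theta}{q}.$$
Substitute $\cot\theta=\cot\theta_t\cosh\chi$. Then $\sigma^2=s^2\gamma$ and $|d\theta|/q=\sigma^2d\chi/\sqrt{\xi^2-a^2s^2\sigma^2}$, so the integral equals $\Phi$.

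As $\xi$ increases, $r$ and $k$ decrease and $s$ increases. Thus $\nu$, $\gamma$ and $(r+M)/(r-M)$ all increase at fixed $\chi$, and so does the integrand of (18). This integrand is at least $1$. The upper limit $\chi_o$ increases from $0$ to $\infty$ with positive derivative.

It follows that $\Phi'>0$ and that (19) has one solution. This solution is the unique minimum of $e$, with $e''(\xi_*)>0$ and $e(\xi_*)<e(\xi_e)=I_{\rm ray}$.

*Step 2: modes without a barrier.* Here $\tau_r=0$, so (21) gives $E(\xi,k)\ge e(\xi)$. At $\xi=\xi_*$ the inequality is strict for $k<k_*$, because $\tau_\theta>0$.

*Step 3: modes with a barrier.* As $s\to1$, $\tau_\theta$ diverges while $\tau_r$ stays finite. By (21), the boundary $s=1$ contains no minimizer. An interior minimizer would have $\tau_\theta=\tau_r$. Appendix B shows that this equality forces $\partial_\xi E>0$, so there is no interior minimizer either.

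*Step 4: growth.* At $(\xi_*,k_*)$, minimality gives $\tau_r\ge\tau_\theta$, with $\tau_r$ evaluated as a limit from the barrier side. If equality held, Appendix B would give $e'(\xi_*)=\partial_\xi E>0$, which is false. Hence $E-e(\xi)\ge c|k-k_c(\xi)|$ on both sides of the curve near this point. Together with $e''(\xi_*)>0$, uniqueness and compactness, this gives $E-I\ge c\delta^2$.

*Step 5: the equator.* For $\theta_o=\pi/2$ we have $E=F$. Modes without a barrier have $E-I=\beta\Omega(\xi_c-\xi)\ge c\delta$, since $\xi-a\le k\le k_c(\xi)$.

In the barrier region $\partial_kE=2k\tau_r>0$. We can therefore lower $k$, decreasing $E$, until we meet the critical curve or the line $k=\xi-a$ with $\xi\ge\xi_c$. On that line $E$ has a positive derivative in $\xi$, by Appendix B. This proves uniqueness and linear growth. ∎

### C. Images for an oblique observer

Let $q_*>0$ be the value of $q$ at $(\theta_o,\xi_*,k_*)$, and define
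$$X_*=-\frac{\xi_*}{\sin\theta_o},\qquad \mathbf X_*=(X_*,0),\qquad f(\mathbf x)=e^{-i\omega X_*x-\omega q_*y}.$$

**Theorem 1.** *Fix $0<a<M$ and $0<\theta_o<\pi/2$. As $\omega\to\infty$,*
$$\ln G(0,0)=-\omega I+O(\ln\omega),\qquad I<I_{\rm ray}.\tag{22}$$
*Uniformly over any aperture obeying (3),*
$$G(\mathbf x_1,\mathbf x_2)=G(0,0)\,f(\mathbf x_1)\overline{f(\mathbf x_2)}\,[1+o(1)].\tag{23}$$
*Moreover $X_*<X_e$, so $\mathbf X_*$ lies strictly outside the shadow.*

*Proof.* The two strict inequalities follow from the Proposition. The upper bound in (22) follows from Lemmas 1 and 2, the mode count after (6), and (14).

For the lower bound, take $m=\lfloor\omega\xi_*\rfloor$. Near $(\xi_*,k_*)$, Eq. (5) has a single well with two simple turning points. The Bohr–Sommerfeld rule [7,14] then reads
$$\omega\int_{U<0}\sqrt{-U}\,dv=\pi\big(\ell-m+\tfrac12\big)+O(\omega^{-1}).$$
The integral has a positive derivative in $k$, so some mode has $k_c(\xi)-C/\omega\le k\le k_c(\xi)$. For this mode $E\le I+C/\omega$. The lower bounds of Lemmas 1 and 2 give $G(0,0)\gtrsim e^{-\omega I}$.

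To prove (23), let $\delta_0=C_0(\ln\omega/\omega)^{1/2}$. Call the modes with $\delta\le\delta_0$ the *core*, and note that $\varepsilon=o(\delta_0)$.

By (14), we can fix $k_1$ so that the modes with $k>k_1$ contribute at most $e^{-\omega(I+1)}$. For $k\le k_1$, the function $q$ is bounded in the aperture, and it is smooth near $(\theta_o,\xi_*,k_*)$. Thus $|q-q_*|\le C(\delta+\varepsilon)$, and
$$F+2J_\theta(\theta)\ge I+2q_*y+c\delta^2-C\varepsilon(\delta+\varepsilon).$$
For large $C_0$, the modes outside the core therefore contribute at most $\omega^{-1}G(0,0)|f(\mathbf x)|^2$ to $G(\mathbf x,\mathbf x)$. The Cauchy–Schwarz inequality gives the corresponding bound for $\mathbf x_1\ne\mathbf x_2$.

For a core mode, integrating the first equation of (17) gives
$$S(\theta)e^{im\phi}=S(\theta_o)f(\mathbf x)\,[1+O(\omega\varepsilon\delta_0)].$$
The error tends to zero by (3). Summing over the core with the positive weights $N_{\ell m}S_{\ell m}(\theta_o)^2$ proves (23). ∎

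Inserting (23) in (2) gives the image. Uniformly in $\mathbf X$,
$$\frac{\mathcal B(\mathbf X)}{\mathcal B(\mathbf X_*)}=\left|\frac{\int d^2x\,p\,e^{-\omega q_*y}\,e^{i\omega(\mathbf X-\mathbf X_*)\cdot\mathbf x}}{\int d^2x\,p\,e^{-\omega q_*y}}\right|^2+o(1).\tag{24}$$
For every nonnegative window, the leading term has its unique maximum at $\mathbf X_*$. If one detector is held fixed, as in Ref. [4], the squared modulus of the Fourier transform obeys the same formula.

As an example, take $p=e^{-|\mathbf x|^2/2w^2}$, cut off at $\varepsilon$, with $\omega w\to\infty$ and $\omega w^2=o(\varepsilon)$. The choice $w=\omega^{-7/8}$, $\varepsilon=\omega^{-2/3}$ satisfies all the conditions. The factor $e^{-\omega q_*y}$ shifts the Gaussian by $\omega q_*w^2$, which is well inside the aperture. Hence
$$\frac{\mathcal B(\mathbf X)}{\mathcal B(\mathbf X_*)}=e^{-\omega^2w^2|\mathbf X-\mathbf X_*|^2}+o(1).\tag{25}$$
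The image shrinks to a point, and the relative brightness of the entire shadow tends to zero.

### D. Images for an equatorial observer

**Theorem 2.** *For $\theta_o=\pi/2$ and $0<a<M$,*
$$\ln G(0,0)=-\omega\beta(1-\Omega\xi_c)+O(\ln\omega).$$
*There is a number $G_{\rm odd}(\omega)\ge0$ such that, uniformly under (3),*
$$G(\mathbf x_1,\mathbf x_2)=e^{i\omega\xi_c(x_1-x_2)}\Big\{G(0,0)[1+o(1)]+G_{\rm odd}\,y_1y_2\,[1+o(1)]\Big\}.\tag{26}$$

*Proof.* The upper bound on $G(0,0)$ follows as before. For the lower bound, take $\ell=m=\lfloor\omega\xi_c\rfloor-n$ with a fixed large integer $n$. Equation (6) gives $k^2\le(\xi-a)^2+\xi/\omega$, so this mode has no barrier.

Its angular function is even and positive. As a function of $v$ it is convex in the caps and concave between them, so it is largest at the equator. Hence $S(\pi/2)^2\ge1/2$, and Lemma 1 gives the lower bound.

The linear growth of $E$ allows us to restrict the sum to $\delta\le C_0\ln\omega/\omega$, with error at most $G(0,0)/\omega$. For these modes $(m-\omega\xi_c)\varepsilon\to0$. In the aperture we also have
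$$\omega^2\varepsilon^2|U|=O(\varepsilon^2\omega\ln\omega+\omega^2\varepsilon^4)\to0 .$$
By (5), even modes equal $S(\pi/2)[1+o(1)]$ and odd modes equal $-y\,S'(\pi/2)[1+o(1)]$. Summing gives (26). ∎

For the Gaussian window, the image is proportional to
$$\big[G(0,0)+G_{\rm odd}\,\omega^2w^4Y^2\big]\,e^{-\omega^2w^2[(X+\xi_c)^2+Y^2]},$$
with an error that is $o(1)$ relative to its peak. It shrinks to the prograde edge point $(-\xi_c,0)$. This is the high-frequency limit, in the Kerr geometry, of the patch found in Ref. [4].

### E. Size of the displacement and the emission region

*Slow rotation.* At fixed $\theta_o$ and small $a$, Eq. (19) gives $\chi_o\simeq\pi a/M$. Along the critical curve,
$$\xi-\xi_e\simeq\tfrac{3\sqrt3}{2}M\chi_o^2\sin\theta_o\cos^2\theta_o .$$
Integrating $e'=2\Phi-2\pi a/d$, we find to leading order in $a/M$
$$X_e-X_*\simeq\frac{3\sqrt3\,\pi^2}{2}\frac{a^2}{M}\cos^2\theta_o,\qquad I_{\rm ray}-I\simeq\sqrt3\,\pi^3\frac{a^3}{M^2}\sin\theta_o\cos^2\theta_o .\tag{27}$$

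*Nearly face-on observer.* The integrand of (18) is at least $1$, so $\chi_o\le\pi a/d$. As $\theta_o\to0$, it follows that $\theta_t\to0$ and $\nu\to0$. The integrand then tends to $1$, and $\chi_o\to\pi a/d$. Using (11),
$$\lim_{\theta_o\to0}\frac{X_*}{X_e}=\cosh\frac{\pi a}{\sqrt{M^2-a^2}} .\tag{28}$$
In this limit $|X_e|$ is the radius of the circular shadow. The ratio is about $3.1$ for $a=0.5M$ and about $330$ for $a=0.9M$. The limit $\omega\to\infty$ is taken first.

*Coherence.* Equation (23) shows that the modulus of the degree of coherence tends to $1$ across the aperture. An incoherent source of the size of the shadow would lose coherence over an angle of order $1/(M\omega)$, which can be much smaller than $\varepsilon$.

In fact, no incoherent source reproduces (23). Equation (1) makes $G(\mathbf x,\mathbf x)$ constant, whereas (23) makes it vary as $e^{-2\omega q_*y}$. The bright point therefore marks the local phase gradient of an evanescent wave, and should not be read as a place of emission. The modes that carry the signal are those of a spherical photon orbit that never reaches the observer's latitude.

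## VI. Summary

We have obtained the short-wavelength Hawking image of a rotating Kerr black hole for all subextremal spins and all off-axis observers. At oblique inclination the radiation is coherent across a resolving aperture, its flux exceeds the ray tracing prediction exponentially, and its image is a point outside the shadow. The single equation (19) determines both the position and the flux exponent. On the equator the point lies on the edge of the shadow. These results extend the numerical equatorial images of Ref. [4], and show that the incoherent-source model fails for real Hawking quanta in this regime.

The theorems concern a massless scalar field at fixed spin and inclination. We have not determined the polynomial prefactor of the flux, and the estimates are not uniform as $a\to0$, $a\to M$ or $\theta_o\to0$. Higher spins and a nonzero cosmological constant remain to be treated. The quanta in question are exponentially rare, so the measurement is a thought experiment.

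## Appendix A: Transfer bounds

Let $\psi''=\omega^2V\psi$ on an interval of length $O(\ln\varpi)$. Suppose that $V$ is real, that $|V|\lesssim1$, and that $V$ is monotone on each of a bounded number of subintervals. Put $\Sigma=\int\sqrt{\max(V,0)}$. For the two endpoints, in either order,
$$\|\psi\|_{\rm end}\lesssim e^{\omega\Sigma}\|\psi\|_{\rm start}.\tag{A1}$$
If $V\ge0$, and $\psi$ is real with $\psi,\psi'\ge0$ at the left endpoint, then
$$\|\psi\|_{\rm right}\gtrsim e^{\omega\Sigma}\|\psi\|_{\rm left}.\tag{A2}$$

To prove these bounds, set $g=\max(|V|^{1/2},1/\omega)$, $\alpha_1=(\omega g)^{1/2}\psi$ and $\alpha_2=(\omega g)^{-1/2}\psi'$. Then
$$\alpha_1'=\frac{g'}{2g}\alpha_1+\omega g\,\alpha_2,\qquad \alpha_2'=-\frac{g'}{2g}\alpha_2+\frac{\omega V}{g}\alpha_1 .$$
The rate of change of $\ln(|\alpha_1|^2+|\alpha_2|^2)$ is bounded in modulus by
$$|g'/g|+\omega|g+V/g|\le|g'/g|+2\omega\sqrt{\max(V,0)}+2 .$$
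Under the assumptions of (A2), both $\alpha_j$ stay nonnegative, and
$$[\ln(\alpha_1+\alpha_2)]'\ge\omega\sqrt V-1-|g'|/2g .$$
Piecewise monotonicity gives $\int|g'/g|=O(\ln\varpi)$. Integration proves both bounds.

## Appendix B: Exclusion of radially tunneling modes

Let $(\xi,k)\in D$, with $\xi>0$, have a barrier or lie on the critical curve. On the curve, derivatives are taken from the barrier side. We prove two statements.

1. If $s<1$ and $\tau_\theta=\tau_r$, then $\partial_\xi E>0$.
2. On the line $k=\xi-a$, the function $F$ has a positive derivative in $\xi$.

**Preliminary bounds.** If $\xi\le2a$, then $P\ge r^2-a^2$, while $\sqrt\Delta<r-a$ for $r>r_+$. Since $R\le0$ somewhere, $k>2a$. If instead $\xi>2a$, then $k\ge\xi-a>a$. Thus $k>a$ in all cases.

If $s^2\ge15/16$, the case $\xi\le2a$ contradicts (11). Since $Mr_-\le a^2$, we obtain
$$s^2\ge15/16\quad\Longrightarrow\quad P_-=2Mr_--a\xi<0.\tag{B1}$$

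Put $u_t=\cos\theta_t$, $h^2=k^2+2aks$ and $\rho^2=r^2+a^2u_t^2$. Equation (11) gives
$$P=\rho^2-aks,\qquad R=\rho^4-h^2\rho^2+2Mk^2r .\tag{B2}$$
We have $R(0)=a^2[(\xi-a)^2-k^2]\le0$, $R'(0)>0$ and $R(r_-)\ge0$. The remaining two roots therefore satisfy $r_1<0\le r_2\le r_-$.

**An identity for $F$.** Define
$$J_{\rm in}=\int_{r_1}^{r_2}\frac{\sqrt{-R}}{\Delta}\,dr .$$
Contour integrals of the radial action are familiar from Kerr spectroscopy [15]. Take the branch $\sqrt R\sim r^2$ with cuts $[r_1,r_2]$ and $[r_3,r_4]$. It is negative between the cuts, and the coefficient of $1/r$ in $\sqrt R/\Delta$ at infinity is $2M$. Shrinking a large circle onto the cuts and the poles $r_\pm$ gives
$$4\pi M=2J_{\rm in}-2J_r+\frac\pi d\big(|P_-|-|P_+|\big).$$
By (7), this becomes
$$F=2J_{\rm in}\qquad\text{when }P_-<0.\tag{B3}$$
The cases $P_+=0$ and $r_3=r_4$ follow by continuity.

The right side of (B3) is smooth, including at the superradiant threshold and on the critical curve. Differentiating gives
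$$\int_{r_1}^{r_2}\frac{dr}{\sqrt{-R}}=\tau_r,\qquad \partial_\xi F=2\int_{r_1}^{r_2}\frac{aP}{\Delta}\frac{dr}{\sqrt{-R}} .\tag{B4}$$
On this interval, $|P|\le k\sqrt\Delta$.

**Proof of statement 2.** For $s=1$ we have $r_2=0$, so $\Delta>a^2$ on $(r_1,r_2)$. Therefore
$$(\partial_\xi+\partial_k)F=2\int_{r_1}^{r_2}\Big(k+\frac{aP}\Delta\Big)\frac{dr}{\sqrt{-R}}>0 .$$

**Proof of statement 1.** The standard reduction [16] gives
$$\tau_r=\frac{2K}{\sqrt{(r_3-r_1)(r_4-r_2)}},$$
where $K\ge\pi/2$ is a complete elliptic integral of the first kind. The roots sum to zero, so
$$(r_3-r_1)(r_4-r_2)\le(r_3+r_4)^2\le\sum_ir_i^2=2(h^2-2a^2u_t^2)\le2h^2 .$$
Thus $\tau:=\tau_r=\tau_\theta$ satisfies $h\tau\ge\pi/\sqrt2$.

Let $u=\cos\theta$, and measure Mino time $\tau'$ from the turning point into the cap. Then
$$\Big(\frac{du}{d\tau'}\Big)^2=(u^2-u_t^2)\Big(\frac{\xi^2}{s^2}-a^2\sigma^2\Big)\ge h^2(u^2-u_t^2).$$
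Hence $u\ge u_t\cosh h\tau'$. Since $u\le1$ and $\cosh(\pi/\sqrt2)>4$, we find $u_t<1/4$. By (B1), Eqs. (B3) and (B4) apply.

The mean of $\sinh^2h\tau'$ over $[0,\tau]$ is at least $(h\tau)^2/3+(h\tau)^4/15>3$. Using $\xi/s^2-a=k/s$, $\xi\ge ks$ and $\sigma\le s$, we obtain
$$\partial_\xi J_\theta=\int_0^\tau\Big[\frac ks+\frac{\xi(u^2-u_t^2)}{\sigma^2s^2}\Big]d\tau'\ge k\tau\Big(\frac1s+\frac{3u_t^2}{s^3}\Big).\tag{B5}$$

Next, $h^2\le3k^2$ and $au_t<M/4$. Equation (B2) then gives
$$R(au_t)>2au_t(Mk^2-au_th^2)>0,$$
so $r_2<au_t$. It follows that
$$k\sqrt{\Delta(r_2)}=|P(r_2)|\ge aks-2a^2u_t^2\ge ak(s-2u_t^2).$$
Because $\Delta$ decreases on $[r_1,r_2]$, we have $aP/\Delta\ge-k/(s-2u_t^2)$ on that interval. Combining this with (B4) and (B5) yields
$$\frac12\partial_\xi E\ge k\tau u_t^2\left[\frac3{s^3}-\frac2{s(s-2u_t^2)}\right]>0 .$$
The last inequality holds because $u_t<1/4$ implies $3(s-2u_t^2)>2\ge2s^2$. ∎
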